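\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\cj}{\overline}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dz}[1]{\|#1\|_{\Z}}
\DeclareMathOperator{\IM}{Im}
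\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Singular transport of Gaussian measures]
{\bf Quasi-Invariance and Singular Transport of Gaussian Measures for Resonant Dispersive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a dispersive Hamiltonian flow can carry a Gaussian measure to a singular one, and we locate the transition. For the periodic Majda-Biello system with any $\al\in(0,4)\setminus\{1\}$, and Gaussian data with Fourier coefficients of size $|k|^{-s}$, $s>1$, we give a necessary and sufficient condition for quasi-invariance in terms of a Diophantine series. When the condition fails, the transported measure is singular at every nonzero time. We also settle the resonant case of the cubic NLS with third order dispersion, where the transported measure is singular for every $s>\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

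This paper concerns the transport of Gaussian measures by dispersive equations with resonances. A measure $\mu$ is \emph{quasi-invariant} under a flow $\Phi_t$ if $(\Phi_t)_*\mu$ and $\mu$ have the same null sets for every $t$. Almost sure properties of the data then hold at later times, although $\mu$ need not come from a conservation law.

Our main example is the Majda-Biello system \cite{MB}:
\begin{equation}\label{MB}
\begin{cases}
u_t+u_{xxx}+vv_x=0\\
v_t+\al v_{xxx}+(uv)_x=0,
\end{cases}
\qquad (x,t)\in\T\times\R,
\end{equation}
where $\T=\R/2\pi\Z$, $\al\in(0,4)\setminus\{1\}$, and $u,v$ are real-valued with mean 0. For $s,\kk>0$, let $\mu_{s,\kk}$ be the law of
\begin{equation}\label{data}
(u_0,v_0)=\bigg(\sum_{k\neq0}\frac{g_k}{|k|^s}e^{ikx},\ \kk\sum_{k\ne0}\frac{g_k'}{|k|^s}e^{ikx}\bigg).
\end{equation}
Here $g_k,g_k'$, $k\geq1$, are independent complex Gaussians with mean 0 and $\E|g_k|^2=\E|g'_k|^2=1$, and $g_{-k}=\cj{g_k}$, $g'_{-k}=\cj{g'_k}$.

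Let us first review the known results on quasi-invariance. The subject goes back to Cameron-Martin \cite{CM} and Ramer \cite{RA}, and Tzvetkov \cite{TZ} began its systematic study for Hamiltonian PDEs. Quasi-invariance has since been proved for Schr\"odinger equations \cite{OT1, OTT, PTV1, DT}, wave equations \cite{OT2} and generalized KdV equations \cite{PTV2}, among others. In the other direction, Oh-Sosoe-Tzvetkov \cite{OST} showed that it fails when the dispersion is removed from NLS. Coe-Tolomeo \cite{CT} found the first transition from quasi-invariance to singularity, at $s=1$, for the cubic Szeg\H{o} equation. Both negative results concern equations without dispersion, which leaves the following problem.

\smallskip
\emph{Can a dispersive Hamiltonian flow, well defined on the support of a Gaussian measure, carry that measure to a singular one? If so, where is the transition?}
\smallskip

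\noindent
We know of no earlier answer. One concrete instance is the resonant case of the third order NLS, which is excluded in \cite{OTT, DT}. We return to it in Theorem \ref{THM:NLS}.

Now, we turn to \eqref{MB}. A wave of $u$ with frequency $n$ resonates with waves of $v$ with frequencies $c_1n$ and $c_2n$, where
\begin{equation}\label{c}
c_1=\tfrac12+\tfrac16\sqrt{12\al^{-1}-3},\qquad c_2=1-c_1 .
\end{equation}
Note that $c_1>|c_2|>0$. Oh \cite{OH1} showed that the threshold for smooth well-posedness depends on how well $c_1$ is approximated by rationals; see also Yang-Zhang \cite{YZ}. Let $\dz{x}$ be the distance from $x$ to $\Z$.

\begin{definition}[{\cite{OH1}}]
The minimal type index of $c\in\R$ is the infimum $\nu_c\in[0,\infty]$ of those $\nu>0$ for which $\inf_{n\geq1}n^{1+\nu}\dz{cn}>0$, with $\inf\emptyset=\infty$.
\end{definition}

When $c_1\in\mathbb Q$, the solution map is not $C^2$ below $H^1$ \cite{OH1}, while the data \eqref{data} fail to be in $H^1$ for $s\le\frac32$. Thus the standard Sobolev theory does not give a flow in the range where, as we will see, singularity occurs.

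We use the idea by which Oh \cite{OH3} proved the invariance of the Gibbs measure for \eqref{MB} when $\nu_{c_1}<1$. Each frequency takes part in only a bounded number of resonant interactions. These are therefore controlled by a weighted supremum of the Fourier coefficients, and Gaussian data are half a derivative smoother in that norm than in Sobolev norms. (Such norms were used earlier by Bourgain \cite{BO2} for mKdV.) Let $\F^\s$ be the space of real mean 0 pairs with
\begin{equation}\label{norm}
\|(u,v)\|_\s=\sup_{k\ne0}|k|^\s\max\big(|\widehat u(k)|,|\widehat v(k)|\big)<\infty .
\end{equation}
Then $\mu_{s,\kk}(\F^\s)=1$ for $\s<s$. Our first result provides the flow. It needs no Diophantine condition.

\begin{maintheorem}\label{THM:GWP}
Let $\al\in(0,4)\setminus\{1\}$ and $\s>1$. For all data in $\F^\s$, the system \eqref{MB} has a unique solution in $L^\infty_{\rm loc}(\R;\F^\s)$. The solution maps $\Phi_t$ form a group and are Lipschitz on bounded subsets of $\F^\s$, locally uniformly in $t$.
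\end{maintheorem}

Heuristically, an exact resonance at frequency $n$ changes the Gaussians in \eqref{data} by about $n^{1-s}$ in unit time. Kakutani's theorem \cite{KA} suggests that these changes should be square summable. Accordingly, we set
\begin{equation}\label{Sigma}
\Sigma(\al,s)=\sum_{\substack{n\geq1\\ n^2\dz{c_1n}\le1}}n^{2-2s},\qquad
\kk_s=\big(c_1|c_1|^{2s}+c_2|c_2|^{2s}\big)^{\frac12}.
\end{equation}
The following is our main result.

\begin{maintheorem}\label{THM:main}
Let $\al\in(0,4)\setminus\{1\}$, $s>1$ and $\kk>0$.

\noindent\textup{(a)} If $\Sigma(\al,s)<\infty$ or $\kk=\kk_s$, then $\mu_{s,\kk}$ is quasi-invariant under the flow of \eqref{MB}.

\noindent\textup{(b)} Otherwise, the measures $(\Phi_t)_*\mu_{s,\kk}$, $t\in\R$, are pairwise mutually singular.
\end{maintheorem}

\begin{remark}\rm
Let $\kk\neq\kk_s$; this always holds for $\kk=1$. By Lemma \ref{LEM:series}, we have quasi-invariance for $s>\max(1,s_*)$ and singularity for $1<s<s_*$, where
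\begin{equation}\label{sstar}
s_*=\frac{3\nu_{c_1}+3}{2\nu_{c_1}+4}\qquad\big(s_*=\tfrac32\text{ if }\nu_{c_1}=\infty\big).
\end{equation}
For almost every $\al$ we have $\nu_{c_1}=0$, and there is no singular range. For the dense set of $\al$ with $c_1\in\mathbb Q$, for instance $\al=3$, quasi-invariance holds if and only if $s>\frac32$. Every number in $(1,\frac32]$ is the threshold for some $\al$. Since $\kk_1=\al^{-1/2}$, the exceptional family $\mu_{s,\kk_s}$ continues the Gaussian part of the Gibbs measure. We do not treat $s\le1$, nor $\al=1,4$.
\end{remark}

Isolating the resonant frequencies also answers the question for a scalar equation:
\begin{equation}\label{NLS}
i\partial_tu-i\partial_x^3u-\beta\partial_x^2u=|u|^2u,\qquad (x,t)\in\T\times\R .
\end{equation}
Let $\gamma_s$ be the law of $\sum_{n\in\Z}g_n(1+n^2)^{-s/2}e^{inx}$, where now all the $g_n$, $n\in\Z$, are independent. When $\frac{2\beta}3\notin\Z$, $\gamma_s$ is quasi-invariant for $s>\frac34$ by Oh-Tsutsumi-Tzvetkov \cite{OTT}, and for $s>\frac12$ by Debussche-Tsutsumi \cite{DT}. We show that this condition on $\beta$ is necessary at every regularity.

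\begin{maintheorem}\label{THM:NLS}
Let $\frac{2\beta}3\in\Z$ and $s>\frac12$. For every $t\neq0$, the image of $\gamma_s$ under the time $t$ map of \eqref{NLS} is singular with respect to $\gamma_s$.
\end{maintheorem}

Besides the norm \eqref{norm}, we borrow several tools. Differentiation by parts in time follows Babin-Ilyin-Titi \cite{BIT}; Compaan \cite{CO} used it to prove smoothing for \eqref{MB} in Sobolev spaces. Modified energies come from \cite{CKSTT} and, in the study of quasi-invariance, from \cite{OT2, PTV1}. Detecting singularity by a second order effect on the high frequencies is in the spirit of \cite{CT}. We also use the classical Manley-Rowe relations for three-wave interactions. For global results on \eqref{MB} in Sobolev spaces, see \cite{OH2} and Wang-Yang \cite{WY}; we claim no novelty for the auxiliary Sobolev bound in Section 5.

The rest of the paper proceeds as follows. Section 2 fixes notation. Section 3 contains a criterion for absolute continuity and the analysis of the series \eqref{Sigma}. In Section 4, we describe the resonances and collect the basic estimates. We prove Theorem \ref{THM:GWP} and a smoothing estimate in Section 5, and Theorem \ref{THM:main} in Section 6. Theorem \ref{THM:NLS} is proved in the Appendix.

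\section{Notation}

We write $f=\sum\widehat f(k)e^{ikx}$ and $\jb{x}=1+|x|$. A \emph{mode} $j$ consists of a type, $\uu$ or $\vv$, and a wave number $k_j\in\Z\setminus\{0\}$. The mode $-j$ has the same type and the opposite wave number. We identify $(u,v)$ with the sequence $Z=(Z_j)$ of its Fourier coefficients, so that $Z_{-j}=\cj{Z_j}$. Let $\omega_j=k_j^3$ for type $\uu$ and $\omega_j=\al k_j^3$ for type $\vv$, and put
\[z_j(t)=e^{-it\omega_j}Z_j(t).\]

A \emph{triad} is an ordered triple $T=(j_1,j_2,j_3)$ of modes, exactly one of type $\uu$, whose wave numbers add up to 0. We call these wave numbers $n$ (type $\uu$) and $m_1,m_2$ (type $\vv$). We set
\[N_T=\max_i|k_{j_i}|,\qquad \Om_T=\omega_{j_1}+\omega_{j_2}+\omega_{j_3},\qquad Z_T=Z_{j_1}Z_{j_2}Z_{j_3}.\]
Given $r,\kk>0$, let $w_j=|k_j|^{2r}$ for type $\uu$ and $w_j=\kk^{-2}|k_j|^{2r}$ for type $\vv$, and let
\begin{equation}\label{Eh}
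E(Z)=\sum_jw_j|Z_j|^2,\qquad h_T=\sum_{i=1}^3w_{j_i}k_{j_i},\qquad \ld=1-\frac{\kk_r^2}{\kk^{2}}.
\end{equation}
We take $r=s$ when working with $\mu_{s,\kk}$.

For $L\in\mathbb N$, let $\chi(k)=\min\big(1,(2-|k|/L)_+\big)$, and for $L=\infty$ let $\chi\equiv1$. Put $\chi_T=\prod_i\chi(k_{j_i})$. The notation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $\al,\s,s,r,\kk$, but never on $L$.

\section{Gaussian Measures and Diophantine Series}

We regard $\mu=\mu_{s,\kk}$ as a Borel measure on the Polish space of all sequences $Z$ with the product topology. By the Borel-Cantelli lemma, $\mu(\F^\s)=1$ for $\s<s$. The marginal of $\mu$ on the modes $|k_j|<2L$ has density proportional to $\exp(-\frac12\sum_{|k_j|<2L}w_j|Z_j|^2)$.

The next lemma is a form of Le Cam's contiguity argument. It requires only tightness of the logarithms of the densities.

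\begin{lemma}\label{LEM:contig}
For each $L\in\mathbb N$, suppose that $\Phi^L$ acts on the modes $|k_j|<2L$ as a volume preserving diffeomorphism and multiplies every other mode by a fixed unimodular constant. Suppose that $\Phi^L\to\Phi$ $\mu$-almost everywhere, and that the random variables
\[\Delta_L(Z)=\sum_{|k_j|<2L}w_j\big(|(\Phi^LZ)_j|^2-|Z_j|^2\big)\]
are tight under $\mu$. Then $\Phi_*\mu\ll\mu$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $M$ with $\mu(\Delta_L>M)\le\eps$ for all $L$. Let $0\le f\le1$ be continuous. Changing variables in the low modes and using the rotation invariance of the others, we get
\[\int f\circ\Phi^L\,d\mu\le\eps+e^{M/2}\int (f\circ\Phi^L)\,e^{-\Delta_L/2}\,d\mu=\eps+e^{M/2}\int f\,d\mu .\]
Let $L\to\infty$. By regularity of Borel measures, $\Phi_*\mu(A)\le\eps+e^{M/2}\mu(A)$ for every Borel set $A$. The lemma follows.
\end{proof}

Next, we study the series in \eqref{Sigma}. For $\dl>0$, put
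\[\Sigma_\dl=\sum_{n\geq1,\ n^2\dz{c_1n}\le\dl}n^{2-2s},\qquad
\Sigma_*=\sum_{n\geq1}\frac{n^{2-2s}}{\jb{n^2\dz{c_1n}}}.\]

\begin{lemma}\label{LEM:series}
Let $s>1$. The series $\Sigma_*$ and $\Sigma_\dl$, $\dl>0$, all converge or all diverge. They converge if $s>s_*$, with $s_*$ as in \eqref{sstar}. They diverge if $s<s_*$, and also if $c_1\in\mathbb Q$ and $s=\frac32$.
\end{lemma}

\begin{proof}
All the series converge if $s>\frac32$, and all diverge if $c_1\in\mathbb Q$ and $s\le\frac32$. So let $c_1\notin\mathbb Q$ and $s\le\frac32$. Since $\Sigma_\dl\le(1+\dl)\Sigma_*$, the first claim follows if we show $\Sigma_*\lesssim_\dl1+\Sigma_\dl$ for $\dl<\frac12$.

The integers with $\dz{c_1n}\geq\frac1{2n}$ contribute at most $2\sum n^{1-2s}<\infty$ to $\Sigma_*$. For any other $n$, divide the integer nearest to $c_1n$ by $n$ and reduce to lowest terms $p/q$. Then $|c_1-p/q|<\frac1{2q^2}$, so $p/q$ is a continued fraction convergent of $c_1$ by Legendre's theorem. Writing $n=lq$, we have
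\[n^2\dz{c_1n}=l^3\eta_q,\qquad \eta_q:=q^2|c_1q-p|.\]
The denominators of the convergents grow at least geometrically. Hence the convergents with $\eta_q>\dl$ contribute at most $\dl^{-1}\sum_qq^{2-2s}\sum_ll^{-1-2s}<\infty$.

If $\eta_q\le\dl$, put $l_q=(\dl/\eta_q)^{1/3}\geq1$. The integers $lq$ with $l\le l_q$ are exactly those counted in $\Sigma_\dl$, and each arises once. Moreover,
\[\sum_{l>l_q}\frac{l^{2-2s}}{l^3\eta_q}\lesssim_\dl l_q^{3-2s}\lesssim\sum_{l\le l_q}l^{2-2s}.\]
This proves the first claim.

For $s<\frac32$, the same description gives $\Sigma_\dl\sim_\dl\sum_{\eta_q\le\dl}q^{2-2s}\eta_q^{-(3-2s)/3}$. For $q\geq2$, write $\eta_q=q^{1-\nu(q)}$. Since the convergents are the best approximations, $\limsup\nu(q)=\nu_{c_1}$. The general term equals $q^{e(q)}$, where
\[3e(q)=3\nu(q)+3-s\big(2\nu(q)+4\big).\]
If $s>s_*$, then $\limsup e(q)<0$, and the series converges. If $1<s<s_*$, then infinitely many $q$ have $\eta_q\le\dl$ and $e(q)>0$, and it diverges. Convergence for $s=\frac32>s_*$ follows by monotonicity in $s$.
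\end{proof}

\section{Resonances and Basic Estimates}

We consider \eqref{MB} together with its finite dimensional approximations:
\begin{equation}\label{eq}
\dot z_j=-\frac{ik_j}{2}\sum_{T=(j,j',j'')}\chi_T\,e^{-it\Om_T}\,\cj{z_{j'}}\,\cj{z_{j''}} .
\end{equation}
For $L=\infty$, this is \eqref{MB}. For $L<\infty$, the modes $|k_j|<2L$ solve a closed ODE and the other $z_j$ are constant. In the latter case, symmetrization gives
\begin{equation}\label{dE}
\frac{d}{dt}E(Z)=\frac i3\sum_T\chi_Th_TZ_T ,
\end{equation}
and the same computation with $w_j\equiv1$ shows that $\|Z\|_{\ell^2}$ is conserved. Hence \eqref{eq} defines a global flow $\Phi^L_t:Z(0)\mapsto Z(t)$. The right side of \eqref{eq} contains no factor $z_j$, since no triad contains both $j$ and $-j$. Thus the ODE is divergence free, and $\Phi_t^L$ has the form required in Lemma \ref{LEM:contig}.

Using $n+m_1+m_2=0$, $c_1+c_2=1$ and $3\al c_1c_2=\al-1$, we find
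\begin{equation}\label{factor}
\Om_T=-3\al\,n\,(m_1+c_1n)(m_1+c_2n).
\end{equation}
Let $D_T=\min(|n|,|m_1+c_1n|,|m_1+c_2n|)$. This is symmetric in $m_1,m_2$, because $m_2+c_1n=-(m_1+c_2n)$. Put $\rho=\frac12\min(1,|c_2|,c_1-c_2)$. We call $T$ \emph{resonant}, and write $T\in\RR$, if $D_T<\rho$.

Let $\NN=\{n\ne0:\dz{c_1n}<\rho\}$. For $n\in\NN$, let $m_1(n)$ be the integer nearest to $-c_1n$ and let $m_2(n)=-n-m_1(n)$. Let $T_n$ be the triad with these wave numbers, and let $\Om_n=\Om_{T_n}$.

\begin{lemma}\label{LEM:res}
\textup{(a)} We have $|\Om_T|\sim N_T^2D_T$. In particular, $|\Om_T|\gtrsim N_T^2$ for $T\notin\RR$.

\noindent\textup{(b)} There is $\dl_0>0$ with the following property. Call $T$ \emph{unbalanced} if one of its wave numbers has size at most $\dl_0N_T$. Then every unbalanced $T$ satisfies $T\notin\RR$ and $D_T\sim|n|$.

\noindent\textup{(c)} The resonant triads are the permutations of the $T_n$, $n\in\NN$. We have $|m_i(n)|\sim|n|$ and $|\Om_n|\sim n^2\dz{c_1n}$. Moreover, $m_i(n)$ has the sign of $-c_in$, $|m_1(n)|\neq|m_2(n)|$, and each map $n\mapsto m_i(n)$ is injective.

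\noindent\textup{(d)} Fix $C_0$. The sum of $D_T^{-1}$ over all $T\notin\RR$ which contain a given mode $j$ and satisfy $N_T\le C_0|k_j|$ is $\lesssim\log(2|k_j|)$.
\end{lemma}

\begin{proof}
Any two of the three linear forms in \eqref{factor} are independent, so the two largest have size $\sim N_T$. This gives (a).

Since $c_i\ne0,1$, the lines $m_1+c_in=0$ differ from the lines $n=0$, $m_1=0$, $m_2=0$. Thus $|m_1+c_in|\gtrsim N_T\geq\dl_0^{-1}$ for unbalanced $T$, if $\dl_0$ is small. This gives (b).

Part (c) follows from (a), the inequalities $|m_i(n)+c_in|<\rho$, and the choice of $\rho$.

For (d), fix $j$ and let the free wave number vary. Each of the three forms is either constant of size $|k_j|$, or affine with a fixed nonzero slope. Since $D_T\geq\rho$, the bound follows.
\end{proof}

By (c), up to permutation, a mode of type $\uu$ lies in at most one resonant triad, and a mode of type $\vv$ in at most two.

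\begin{lemma}\label{LEM:h}
For all triads, $|h_T|\lesssim N_T^{2r}|n|$. If $\kk=\kk_r$, then $|h_T|\lesssim N_T^{2r}D_T$. For $n\in\NN$, we have $h_{T_n}=\ld n|n|^{2r}+O(|n|^{2r})$.
\end{lemma}

\begin{proof}
On the real plane $n+m_1+m_2=0$, the function $h$ is $C^1$ and homogeneous of degree $2r+1$. It vanishes on the line $n=0$, and equals $\ld n|n|^{2r}$ on the two lines $m_1+c_in=0$. Apply the mean value theorem.
\end{proof}

Define symmetric real-bilinear operators, depending on $t$, by
\begin{align*}
R_j(f,g)&=-\frac{ik_j}2\sum_{T=(j,j',j'')\in\RR}\chi_Te^{-it\Om_T}\,\cj{f_{j'}}\,\cj{g_{j''}},\\
B_j(f,g)&=\frac{k_j}2\sum_{T=(j,j',j'')\notin\RR}\frac{\chi_Te^{-it\Om_T}}{\Om_T}\,\cj{f_{j'}}\,\cj{g_{j''}} .
\end{align*}
Let $\s>1$. Then $\|f\|_{\ell^1}\lesssim\|f\|_\s$, and
\begin{equation}\label{conv}
\sum_{T=(j,j',j'')}|f_{j'}||g_{j''}|\lesssim|k_j|^{-\s}\big(\|f\|_{\ell^1}\|g\|_\s+\|f\|_\s\|g\|_{\ell^1}\big).
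\end{equation}
Together with Lemma \ref{LEM:res}, this yields
\begin{align}
|R_j(f,g)|&\lesssim|k_j|^{1-2\s}\|f\|_\s\|g\|_\s,\label{R}\\
\|B(f,g)\|_{\s+1}&\lesssim\|f\|_{\ell^1}\|g\|_\s+\|f\|_\s\|g\|_{\ell^1}.\label{B}
\end{align}
The estimate \eqref{R} is where the norm \eqref{norm} is needed. The sum defining $R_j$ has at most four terms, so the derivative $k_j$ is absorbed with no help from oscillation.

If $z\in L^\infty_t\F^\s$ solves \eqref{eq}, then each $z_j$ is $C^1$, and
\begin{equation}\label{dz}
|\dot z_j|\lesssim|k_j|^{1-\s}\|z\|_{\ell^1}\|z\|_\s .
\end{equation}
Differentiating by parts, we obtain
\begin{equation}\label{NF}
\frac d{dt}\big(z-B(z,z)\big)=R(z,z)-2B(\dot z,z).
\end{equation}
Off $\RR$ we have $|k_jk_{j'}|\lesssim|\Om_T|$. Hence, after inserting \eqref{eq}, $B(\dot z,z)$ is a cubic convolution with bounded coefficients. In particular, all the sums converge absolutely, and
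\begin{equation}\label{cubic}
\|B(\dot z,z)\|_\s\lesssim\|z\|_{\ell^1}^2\|z\|_\s .
\end{equation}

Finally, let $L<\infty$, and let $\mathcal A$ be a set of triads with $\Om_T\neq0$ which is invariant under permutations and under $T\mapsto-T$. Put $Q_j=e^{it\omega_j}\dot z_j$. From \eqref{dE}, we have
\begin{equation}\label{modE}
\frac d{dt}\bigg(E(Z)-\sum_{T\in\mathcal A}\frac{\chi_Th_T}{3\Om_T}Z_T\bigg)
=\frac i3\sum_{T\notin\mathcal A}\chi_Th_TZ_T-\sum_{T\in\mathcal A}\frac{\chi_Th_T}{\Om_T}Q_{j_1}Z_{j_2}Z_{j_3}.
\end{equation}

\section{Global Well-Posedness and Smoothing for $\al\in(0,4)\setminus\{1\}$}

Throughout this section, $\s>1$, $\|z(0)\|_\s\le K$ and $|t|\le t_0$. Constants may also depend on $K$ and $t_0$. We write the proofs for $t\geq0$.

\begin{proposition}\label{PROP:apriori}
For $L<\infty$, the solution of \eqref{eq} satisfies $\|z(t)\|_\s\le C(K,t_0)$.
\end{proposition}

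\begin{proof}
\noindent$\bullet$ {\bf Step (1):} A bound in $\ell^1$.

Fix $\frac12<r<\min(\frac34,\s-\frac12)$ and take $\kk=\kk_r$ in \eqref{Eh}. Apply \eqref{modE} with $\mathcal A=\{\Om_T\neq0\}$. By Lemmata \ref{LEM:res} and \ref{LEM:h}, $h_T=0$ off $\mathcal A$, and $|h_T/\Om_T|\lesssim N_T^{2r-2}$ on $\mathcal A$.

Below, $N$ is dyadic, and $Z_{\sim N}$, $Z_{\lesssim N}$ denote restrictions to the indicated wave numbers. Note that $\|Z_{\lesssim N}\|_{\ell^1}\lesssim N^{1/2}\|Z\|_{\ell^2}$. The cubic correction in \eqref{modE} is bounded by
\[\sum_NN^{2r-2}\|Z_{\sim N}\|_{\ell^2}^2\|Z_{\lesssim N}\|_{\ell^1}\lesssim\|Z\|_{\ell^2}^3 .\]
After inserting \eqref{eq}, the right side of \eqref{modE} is a sum over four modes whose wave numbers add up to 0. If the largest of them has size $\sim N$, then so does the second largest, and the coefficient is $O(N^{2r-1})$. Thus the right side is bounded by
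\[\sum_NN^{2r-1}\|Z_{\sim N}\|_{\ell^2}^2\|Z_{\lesssim N}\|_{\ell^1}^2\lesssim\|Z\|_{\ell^2}^2E(Z).\]
Since $\|Z\|_{\ell^2}$ is conserved and $E(Z(0))\lesssim K^2$, Gronwall's inequality gives $E(Z(t))\lesssim1$. As $r>\frac12$, we conclude that $\|z(t)\|_{\ell^1}\lesssim1$.

\smallskip
\noindent$\bullet$ {\bf Step (2):} Removing the nonresonant terms.

Let $y=z-B(z,z)$. By Step (1) and \eqref{B}, we have $\|B(z,z)\|_{\ell^\infty}\lesssim1$ and $\|B(z,z)\|_{\s+1}\lesssim\|z\|_\s$. Use the first bound for $|k_j|\le M$ and the second for $|k_j|>M$, with $M$ large. This gives
\[\|z\|_\s\le2\|y\|_\s+C.\]
By \eqref{NF}, we have $\dot y=R(y,y)+F$, where
\[F=R\big(B(z,z),z+y\big)-2B(\dot z,z).\]
The first term is $O\big(\|B(z,z)\|_{\s+1}\|z+y\|_{\ell^\infty}\big)$ in $\F^\s$. With \eqref{cubic}, we get $\|F\|_\s\lesssim1+\|y\|_\s$.

\smallskip
\noindent$\bullet$ {\bf Step (3):} The Manley-Rowe relations.

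Let $a_n$ and $b_m$ be the entries of $y$ of types $\uu$ and $\vv$. For each mode $j$ of $T_n$, the contribution of $T_n$ to $2\RE(\cj{y_j}R_j(y,y))$ is $k_jf_n$, where
\[f_n=2\chi_{T_n}\RE\big(-ie^{-it\Om_n}\cj{a_nb_{m_1(n)}b_{m_2(n)}}\big)\]
does not depend on $j$. Therefore $R(y,y)$ makes no contribution to the time derivatives of
\[I_m=|b_m|^2-\sum_{n\in\NN:\ m\in\{m_1(n),m_2(n)\}}\frac mn|a_n|^2\qquad\text{and}\qquad|a_n|^2,\ \ n\notin\NN .\]
Let $\Lambda$ be the supremum of all $|m|^{2\s}|I_m|$ and all $|n|^{2\s}|a_n|^2$ with $n\notin\NN$. Then
\begin{equation}\label{Lambda}
\Lambda(t)\lesssim1+\int_0^t\|y\|_\s\|F\|_\s\,dt'.
\end{equation}

We claim that $\|y\|_\s^2\lesssim1+\Lambda$. Put $Y=\sup_{n\in\NN}|n|^{2\s}|a_n|^2$, which is finite. For $n\in\NN$ and $m=m_1(n)$, we have $m/n<0$, and so
\[I_m=|b_m|^2+\Big|\frac mn\Big||a_n|^2-\frac m{n'}|a_{n'}|^2 .\]
The last term is present only if $m=m_2(n')$ for some $n'\in\NN$. If it is absent, or if $c_2>0$, then all the terms are nonnegative and $|n|^{2\s}|a_n|^2\lesssim\Lambda$. Otherwise,
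\[|n|^{2\s}|a_n|^2\le C\Lambda+|n/n'|^{2\s+1}Y,\]
and $|n/n'|\to|c_2|/c_1<1$ as $|n|\to\infty$. The finitely many small $n$ are controlled by $\|y\|_{\ell^\infty}\lesssim1$. Hence $Y\lesssim1+\Lambda$. The definition of $I_m$ then bounds $|m|^{2\s}|b_m|^2$, which proves the claim.

Now \eqref{Lambda} and Gronwall's inequality complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GWP}]
Let $z,z'\in L^\infty([0,t_0];\F^\s)$ solve \eqref{eq} with $L=\infty$, and let $d(t)=\sup_{t'\le t}\|z(t')-z'(t')\|_\s$. For $|k_j|\le M$, use \eqref{eq} and \eqref{conv}. For $|k_j|>M$, use the integrated form of \eqref{NF}, together with \eqref{R}, \eqref{B} and the trilinear version of \eqref{cubic}. This gives
\[d(t)\le Cd(0)+CM^{-1}d(t)+CM\int_0^td(t')\,dt',\]
where $C$ depends on the norms of the two solutions. Taking $M$ large, we get $d(t_0)\lesssim d(0)$. In particular, solutions are unique.

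Next, let $1<\s'<\s$. By Proposition \ref{PROP:apriori}, \eqref{dz} and the Arzel\`a-Ascoli theorem, the solutions with $L<\infty$ form a precompact family in $C([-t_0,t_0];\F^{\s'})$. Every limit as $L\to\infty$ solves \eqref{MB} and obeys the bound of Proposition \ref{PROP:apriori}. This proves existence and the Lipschitz bound, and uniqueness gives the group property.
\end{proof}

By uniqueness, $\Phi_t^LZ\to\Phi_tZ$ in $\F^{\s'}$ for every $Z\in\F^\s$. In particular, $\Phi_t$ is measurable.

The next proposition shows that the nonresonant interactions are one derivative smoother than the solution.

\begin{proposition}\label{PROP:smooth}
For all $L\le\infty$ and all modes $j$, we have
\[\Big|z_j(t)-z_j(0)-\int_0^tR_j(z,z)\,dt'\Big|\lesssim|k_j|^{-\s-1}.\]
\end{proposition}

\begin{proof}
Let $N=|k_j|$. By \eqref{NF} and \eqref{B}, it suffices to show that $\int_0^tB_j(\dot z,z)\,dt'=O(N^{-\s-1})$. In view of \eqref{cubic}, we may assume that $N$ is large. Write $k'=k_{j'}$ and $k''=k_{j''}$, where $j'$ is the differentiated mode. By \eqref{dz}, the term indexed by $T$ is
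\[\lesssim\frac{N|k'|}{N_T^2D_T}\,|k'|^{-\s}|k''|^{-\s}.\]
Let $\dl\le\dl_0$ be a small constant, fixed in Case (3).

\smallskip
\noindent$\bullet$ {\bf Case (1):} $|k'|,|k''|\geq\dl N$.

If $N_T\geq N/\dl_0$, then $D_T\gtrsim N$ by Lemma \ref{LEM:res} (b), and these terms add up to $O(N^{-2\s})$. The other terms add up to $O(N^{-2\s}\log N)$ by Lemma \ref{LEM:res} (d). Both bounds suffice, since $\s>1$.

\smallskip
\noindent$\bullet$ {\bf Case (2):} $|k'|<\dl N$, or else $|k''|<\dl N$ and $j''$ has type $\vv$.

Here $D_T\sim|n|\gtrsim|k'|$. By \eqref{conv}, the sum is $O(N^{-\s-1})$.

\smallskip
\noindent$\bullet$ {\bf Case (3):} $|k''|<\dl N$ and $j''$ has type $\uu$.

Now let $a$ and $b$ denote the two components of $z$. Put $m=k_j$ and $n=-k''$, and insert the equation for $\dot b_{m-n}$. The sum becomes
\begin{equation}\label{case3}
-\frac i2\sum_{0<|n|<\dl N}\ \sum_{p\ne0,\,m-n}\Gamma_{n,p}\,e^{-it\Psi}\,a_na_pb_{m-n-p},
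\end{equation}
where $\Psi=\al m^3-n^3-p^3-\al(m-n-p)^3$ and
\[\Gamma_{n,p}=\frac{m(m-n)}{\al m^3-n^3-\al(m-n)^3}\,\chi(m)\chi(n)\chi(m-n)^2\chi(p)\chi(m-n-p).\]
The fraction equals $\frac1{3\al n}+O(N^{-1})$. In particular, $|\Gamma_{n,p}|\lesssim|n|^{-1}$.

The phase $\Psi$ is a cubic polynomial in $p$ with leading coefficient $\al-1$, and $p=-n$ is a root. At $n=0$, the roots are $0$, $m/c_1$ and $m/c_2$, which are distinct and differ from $m$. By homogeneity and continuity, for small $\dl$ the other two roots $p_1,p_2$ are real, the three roots are $\gtrsim N$ apart, and $|p_i|\sim|m-n-p_i|\sim N$. We split \eqref{case3} into three parts.

There are at most four integers $p$ within distance less than 1 of $p_1$ or $p_2$. They contribute $O\big(\sum_n|n|^{-1-\s}N^{-2\s}\big)$.

The terms with $p=-n$ give $-\frac i2b_m\sum_n\Gamma_{n,-n}|a_n|^2$. This vanishes unless $N<2L$, in which case $|\chi(m\pm n)-\chi(m)|\le2|n|/N$. Hence $\Gamma_{n,-n}+\Gamma_{-n,n}=O(N^{-1})$. Since $|a_n|^2$ is even in $n$, the contribution is $O(N^{-\s-1})$.

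For all other $p$, we have $|\Psi|\gtrsim(N+|p|)^2$, and we integrate by parts in time. By \eqref{dz}, a time derivative costs at most a factor $N+|p|$. So the time integral of these terms is
\[\lesssim N^{-1}\sum_{n}|n|^{-1-\s}\sum_p|p|^{-\s}|m-n-p|^{-\s}\lesssim N^{-\s-1}.\qedhere\]
\end{proof}

\section{Quasi-Invariance and Singularity of the Gaussian Measures}

Fix $s>1$ and $\kk>0$, take $r=s$ in \eqref{Eh}, and write $\mu=\mu_{s,\kk}$. Let
\[\s=s-\eps,\qquad 0<20\eps\le\min(s-1,1).\]
Put $\NN_+=\NN\cap\mathbb N$. Estimates on solutions are understood for $\|z(0)\|_\s\le K$ and $|t|\le t_0$, as in Section 5.

We first show that only the resonant triads can change $E$ by an unbounded amount. Let $\Delta_L$ be as in Lemma \ref{LEM:contig} for the map $\Phi_t^L$.

\begin{proposition}\label{PROP:energy}
For $L<\infty$, we have
\[\Delta_L=-4\ld\IM\sum_{n\in\NN_+}\chi_{T_n}n^{2s+1}\int_0^tZ_{T_n}(t')\,dt'+O(1).\]
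\end{proposition}

\begin{proof}
Integrate \eqref{modE} with $\mathcal A=\RR^c$, where $E$ is summed over $|k_j|<2L$. Each $T_n$ has six permutations, and $T_{-n}=-T_n$. So the first term on the right side of \eqref{modE} equals
\[-4\sum_{n\in\NN_+}\chi_{T_n}h_{T_n}\IM Z_{T_n}.\]
By Lemma \ref{LEM:h}, replacing $h_{T_n}$ by $\ld n^{2s+1}$ costs $O(\sum n^{2s-3\s})=O(1)$.

It remains to bound the cubic correction and the time integral of the quartic term. Off $\RR$, Lemmata \ref{LEM:res} and \ref{LEM:h} give $|h_T/\Om_T|\lesssim N_T^{2s-2}|n|/D_T$. Also $|Q_j|\lesssim|k_j|^{1-\s}$ by \eqref{dz}. We group the triads by $N_T\sim N$, with $N$ dyadic, and look for a negative power of $N$. We may assume that $N$ is large.

\smallskip
\noindent$\bullet$ {\bf Case (1):} $T$ is not unbalanced.

By Lemma \ref{LEM:res} (d), we have $\sum_T|n|/D_T\lesssim N^2\log N$. Thus both terms are $O(N^{2s+1-3\s}\log N)$, and $2s+1-3\s=1-s+3\eps<0$.

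\smallskip
\noindent$\bullet$ {\bf Case (2):} $T$ is unbalanced.

Now $|h_T/\Om_T|\lesssim N^{2s-2}$. The triads whose smallest wave number has dyadic size $M$ contribute $O(N^{2\eps-1}M^{1-\s})$ to the cubic correction, which is acceptable. In the quartic term there is an extra factor $|k_{j_1}|$.

If $j_1$ is the smallest mode, then summing over $M$ gives $O\big(N^{2\eps}(N^{-1}+N^{1-\s})\log N\big)$, which is acceptable. Otherwise, the bound is $O(N^{2\eps}M^{1-\s})$. This is acceptable if the smallest wave number is at least $N_T^{1/2}$ in size, since $2\eps<\frac12(\s-1)$. For the same reason, we may discard the part of $Q_{j_1}$ in which both inputs have wave numbers of size at least $N_T^{1/2}$.

What remains is a sum of terms
\[q\,Z_{\jmath_1}Z_{\jmath_2}Z_{\jmath_3}Z_{\jmath_4},\qquad|q|\lesssim N^{2s-1},\]
in which each quadruple of modes occurs boundedly often. The wave numbers add up to 0, with $|k_{\jmath_1}|,|k_{\jmath_2}|\sim N$ and $|k_{\jmath_3}|,|k_{\jmath_4}|\lesssim N^{1/2}$. An even number of the four modes have type $\vv$. The index set is invariant under changing all signs, and $q$ is odd under this change.

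If $\jmath_2=-\jmath_1$, then $\jmath_3$ and $\jmath_4$ have the same type, so $\jmath_4=-\jmath_3$. These terms equal $q|Z_{\jmath_1}|^2|Z_{\jmath_3}|^2$, and they cancel in pairs.

If $\jmath_2\neq-\jmath_1$, then $|\omega_{\jmath_1}+\omega_{\jmath_2}|\gtrsim N^2$. Indeed, this quantity has size $N^3$ when the types differ, and size $|k_{\jmath_1}+k_{\jmath_2}|N^2$ when they agree. On the other hand, $|\omega_{\jmath_3}+\omega_{\jmath_4}|\lesssim N^{3/2}$. We write the term in the variables $z$ and integrate by parts in time. This gains $N^{-2}$ and loses at most $N$. So the time integral of these terms is $O(N^{2s-2}N^{1-2\s})=O(N^{2\eps-1})$.
\end{proof}

For the rest of this section, $z(0)$ has law $\mu$, and $g_j=w_j^{1/2}z_j(0)$ are the normalized Gaussians. For $n\in\NN_+$, put
\[P_n(z)=\prod_{j\in T_n}z_j,\qquad \phi_n=\int_0^te^{it'\Om_n}\,dt'.\]
Distinct $n$ involve distinct modes of type $\uu$. Hence the variables $P_n(z(0))$ are centered and orthogonal, with
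\begin{equation}\label{var}
\E\big|n^{2s+1}P_n(z(0))\big|^2\sim n^{2-2s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM:main} \textup{(a)}]
It suffices to show that $\Delta_L$ is tight for each $t$. Lemma \ref{LEM:contig} then gives $(\Phi_t)_*\mu\ll\mu$, and the same statement for $-t$ gives the reverse relation. Since $\mu(\F^\s)=1$, we may restrict to the event $\|z(0)\|_\s\le K$.

If $\kk=\kk_s$, then $\ld=0$, and Proposition \ref{PROP:energy} gives $\Delta_L=O(1)$.

Now assume that $\Sigma(\al,s)<\infty$, so that $\Sigma_*<\infty$ by Lemma \ref{LEM:series}. Let
\[\zeta_j(t)=z_j(0)+\int_0^tR_j(z,z)\,dt'.\]
By Proposition \ref{PROP:smooth}, $P_n(z)=P_n(\zeta)+O(n^{-3\s-1})$. So we may replace $Z_{T_n}(t')$ by $e^{it'\Om_n}P_n(\zeta(t'))$ in Proposition \ref{PROP:energy}, at a cost of $O(\sum n^{2s-3\s})=O(1)$.

Both $2\s-1$ and $\s+1$ exceed $s$. Hence \eqref{R} and Proposition \ref{PROP:smooth} give
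\[|z_j(t)|+|\zeta_j(t)|\lesssim|k_j|^{-s}(1+|g_j|).\]
Let $G_n=1+\sum|g_j|$, where $j$ runs over the boundedly many modes of the resonant triads that meet $T_n$. Then $|\frac d{dt}P_n(\zeta)|\lesssim n^{1-4s}G_n^4$. Since $|\int_{t'}^te^{i\tau\Om_n}d\tau|\lesssim\jb{\Om_n}^{-1}$, it follows that
\[\int_0^te^{it'\Om_n}P_n(\zeta(t'))\,dt'=\phi_nP_n(z(0))+O\big(\jb{\Om_n}^{-1}n^{1-4s}G_n^4\big).\]
Therefore, on the event $\|z(0)\|_\s\le K$,
\[|\Delta_L|\lesssim1+\Big|\sum_{n\in\NN_+}\chi_{T_n}\phi_nn^{2s+1}P_n(z(0))\Big|+\sum_{n\in\NN_+}\frac{n^{2-2s}}{\jb{\Om_n}}G_n^4 .\]
We have $|\phi_n|\lesssim\jb{\Om_n}^{-1}$ and $|\Om_n|\sim n^2\dz{c_1n}$. By \eqref{var}, the right side has expectation $O(1+\Sigma_*)$, uniformly in $L$. This proves tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main} \textup{(b)}]
Now $L=\infty$, $\ld\ne0$ and $\Sigma(\al,s)=\infty$. In particular, $s\le\frac32$. Since the $\Phi_t$ form a group of measurable bijections, it suffices to show that $(\Phi_t)_*\mu\perp\mu$ for $t\neq0$. The rotation $z_j\mapsto e^{it\omega_j}z_j$ preserves $\mu$, so we may consider the law of $z(t)$ instead.

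Let $\mathcal G_M=\{n\in\NN_+:n\le M,\ |t\Om_n|\le1\}$, and set
\[S_M=\sum_{n\in\mathcal G_M}n^{2-2s},\qquad W_M(z)=\frac1{S_M}\sum_{n\in\mathcal G_M}n^{2s+1}\IM P_n(z).\]
By Lemmata \ref{LEM:series} and \ref{LEM:res} (c), $S_M\to\infty$. By \eqref{var},
\begin{equation}\label{W0}
\E\,W_M(z(0))^2\lesssim S_M^{-1}\to0 .
\end{equation}
We show that $W_M(z(t))$ stays away from 0.

Since $\s<2$, \eqref{R} and Proposition \ref{PROP:smooth} give $z_j(t')-z_j(0)=O(|k_j|^{1-2\s})$. Inserting this into Proposition \ref{PROP:smooth}, we get
\[z_j(t)=z_j(0)+\xi_j+O\big(|k_j|^{2-3\s}+|k_j|^{-\s-1}\big),\qquad\xi_j:=\int_0^tR_j(z(0),z(0))\,dt'.\]
Hence
\begin{equation}\label{expand}
P_n(z(t))=P_n(z(0))+H_n+O\big(n^{2-5\s}+n^{-3\s-1}\big),
\end{equation}
where
\[H_n=\sum_{j\in T_n}\xi_j\prod_{j'\in T_n\setminus\{j\}}z_{j'}(0).\]
After multiplication by $n^{2s+1}$, the second error is summable. The first becomes $n^{2-2s}n^{1-s+5\eps}$, which is $o(n^{2-2s})$. Thus the errors contribute $o(1)$ to $W_M(z(t))$, almost surely.

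Next, we compute $\E H_n$. The terms of $\xi_j$ that come from a triad $T_{n'}$ with $n'\neq n$ produce the factor $z_{(\uu,n)}(0)\cj{z_{(\uu,n')}(0)}$, multiplied by modes of type $\vv$. They have mean 0. The remaining terms are
\[-i\,\cj{\phi_n}\sum_{j\in T_n}k_j\prod_{j'\in T_n\setminus\{j\}}|z_{j'}(0)|^2 .\]
The three modes of $T_n$ are independent by Lemma \ref{LEM:res} (c), and $\E|z_j(0)|^2=w_j^{-1}$. Therefore,
\[\E\IM H_n=-\RE\phi_n\cdot\frac{h_{T_n}}{\prod_{j\in T_n}w_j}.\]
For $|t\Om_n|\le1$, we have $\frac12\le t^{-1}\RE\phi_n\le1$. By Lemma \ref{LEM:h}, for all large such $n$, the number $n^{2s+1}\E\IM H_n$ has the sign of $-\ld t$ and size $\sim n^{2-2s}$. So there is $c>0$ such that, for large $M$,
\[\Big|\sum_{n\in\mathcal G_M}n^{2s+1}\E\IM H_n\Big|\geq cS_M .\]

Each $H_n$ is independent of all but boundedly many $H_{n'}$, and $\E|n^{2s+1}H_n|^2\lesssim n^{4-4s}\le n^{2-2s}$. Hence the variance of $\sum_{n\in\mathcal G_M}n^{2s+1}\IM H_n$ is $O(S_M)$. Together with \eqref{W0} and \eqref{expand}, this gives a subsequence of $M$ along which, almost surely,
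\[W_M(z(0))\to0\qquad\text{and}\qquad\liminf|W_M(z(t))|\geq c .\]
The set on which $W_M\to0$ along this subsequence has full measure for $\mu$, and measure 0 for the law of $z(t)$.
\end{proof}

\section{Appendix}

Here we prove Theorem \ref{THM:NLS}. The notation is independent of Sections 2--6. Let $p=\frac{2\beta}3\in\Z$ and $\omega(n)=n^3-\beta n^2$, and let $X^{r,b}$ be the space with norm $\|\jb{n}^r\jb{\tau+\omega(n)}^b\widehat u(n,\tau)\|_{\ell^2_nL^2_\tau}$. We use the estimate
\begin{equation}\label{L4}
\|u\|_{L^4(\T\times\R)}\lesssim\|u\|_{X^{0,1/3}} .
\end{equation}
After a Galilean transformation and a frequency shift by $p/2$, this is Bourgain's estimate \cite{BO1} for the Airy equation on a circle of length $4\pi$. We also use its standard consequences, obtained from the contraction principle and the conservation of mass; see \cite{BO1, MT}. For $r\geq0$, the equation \eqref{NLS} is globally well-posed in $H^r$, the solutions lie locally in time in $X^{r,7/12}$, and the solution map from $H^r$ to $C([-t_0,t_0];H^r)$ is real-analytic.

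Choose $r>0$ and $0<\dl\le\min(\frac1{12},2r)$ with $r<s-\frac12<r+\dl$. Then $\gamma_s(H^r)=1$. Let $a_n=e^{it\omega(n)}\widehat u(n,t)$. We have
\[i\dot a_n=\sum_{n=n_1-n_2+n_3}e^{it\varphi}a_{n_1}\cj{a_{n_2}}a_{n_3},\qquad
\varphi=3(n-n_1)(n-n_3)(n_1+n_3-p).\]

\smallskip
\noindent$\bullet$ {\bf Step (1):} Away from resonances.

The three factors of $\varphi$ are integers with sum $2n-p$. So $\varphi\ne0$ implies $|\varphi|\gtrsim\jb{n}$, and then one of the four modulations is $\gtrsim\jb{n}$. By duality, apply \eqref{L4} to all four functions. Each has at least the power $\frac1{12}$ of its modulation to spare. Hence the part of $|u|^2u$ with $\varphi\neq0$ is bounded in $X^{r+1/12,-5/12}$ by $C\|u\|_{X^{r,7/12}}^3$. Its Duhamel integral is thus locally bounded in $H^{r+\dl}$.

\smallskip
\noindent$\bullet$ {\bf Step (2):} The resonant terms.

We have $\varphi=0$ if and only if $n_1=n$, $n_3=n$ or $n_2=p-n$. These terms add up to
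\[2Ma_n+S\,\cj{a_{p-n}}+O\big((|a_n|+|a_{p-n}|)^3\big),\]
where $M=\sum_m|a_m|^2$ and $S=\sum_ma_ma_{p-m}$. The error lies in $H^{3r}\subset H^{r+\dl}$. Let $x(t),y(t)$ be defined by
\[\frac d{dt}\begin{pmatrix}x&y\\ \cj y&\cj x\end{pmatrix}
=\begin{pmatrix}-2iM&-iS\\ i\cj S&2iM\end{pmatrix}\begin{pmatrix}x&y\\ \cj y&\cj x\end{pmatrix},\qquad x(0)=1,\quad y(0)=0 .\]
They depend on the data but not on $n$, and $|x|^2-|y|^2=1$. Up to errors in $H^{r+\dl}$, the vector $(a_n,\cj{a_{p-n}})$ solves the integral form of this linear system. By Gronwall's inequality,
\[a_n(t)=x(t)a_n(0)+y(t)\cj{a_{p-n}(0)}+e_n(t),\qquad\sum_n\jb{n}^{2(r+\dl)}|e_n(t)|^2<\infty .\]
Since $r+\dl>s-\frac12$, we have $N^{-1}\sum_{n=1}^Nn^{2s}|e_n(t)|^2\to0$. Apply the strong law of large numbers to $|g_n|^2$, $|g_{p-n}|^2$ and $g_ng_{p-n}$. We obtain, almost surely,
\begin{equation}\label{LLN}
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nn^{2s}|\widehat u(n,t)|^2=|x(t)|^2+|y(t)|^2=1+2|y(t)|^2 .
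\end{equation}
At time 0, this limit is 1. It remains to show that $y(t)\neq0$ almost surely when $t\neq0$.

\smallskip
\noindent$\bullet$ {\bf Step (3):} Non-vanishing of $y(t)$.

The map $u_0\mapsto y(t)$ is real-analytic on $H^r$. Take a trigonometric polynomial $f$ with $S_f:=\sum_m\widehat f(m)\widehat f(p-m)\ne0$. For $u_0=\eps f$, we have $y(t)=-it\eps^2S_f+O(\eps^4)$. Hence $y(t)\neq0$ on some ball of $H^r$ centered at a trigonometric polynomial.

Condition on the modes $|n|>m$. With probability tending to 1 as $m\to\infty$, the $H^r$ norm of these modes is less than the radius of the ball. For large $m$, $y(t)$ is then a real-analytic function of the modes $|n|\le m$ which does not vanish identically. Its zero set has Lebesgue measure 0. By Fubini's theorem, $y(t)\ne0$ almost surely. In view of \eqref{LLN}, this proves Theorem \ref{THM:NLS}. \qed

\end{document}
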